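\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the Borsuk-Ulam theorem for flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karasev's theorem of Borsuk-Ulam type on coverings of the space of flats in $\mathbb R^n$ is proved in about a page, without algebraic topology. His theorems on the canonical bundle over the Grassmannian are then deduced. In all of them the $k$-dimensional fiber may be required to contain a given $(k-1)$-dimensional subspace.
\end{abstract}

\subjclass[2020]{52A35, 55M20, 55M35}
\keywords{Borsuk-Ulam theorem, canonical bundle, common transversals}

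\maketitle

\section{Introduction}

We start with two classical facts about the sphere. The first is from~\cite{bor1933}, and the second is from~\cite{tuc1945,bac1966}. Throughout, $[n]$ stands for $\{1,\ldots,n\}$.

\begin{thm*}[The Borsuk-Ulam theorem]
Every continuous odd map $S^{n-1}\to\mathbb R^{n-1}$ has a zero.
\end{thm*}

\begin{thm*}[The Tucker-Bacon theorem]
Let closed sets $U_1,\ldots,U_{n+1}$, each free of antipodal pairs, cover $S^{n-1}$. Then for every partition of $[n+1]$ into non-empty sets $I$ and $J$ there is a point $p$ with $p\in\bigcap_{i\in I}U_i$ and $-p\in\bigcap_{j\in J}U_j$.
\end{thm*}

Karasev~\cite{kar2009} found their analogue for flats. For $1\le k\le n$ let $G_n^k$ be the Grassmannian of linear $k$-subspaces of $\mathbb R^n$, and let
$$
\gamma_n^k=\{(L,x) : L\in G_n^k,\ x\in L\}
$$
be the canonical bundle. A pair $p=(L,x)$ encodes the flat $x+L^\perp$, so $\gamma_n^k$ is the space of flats of codimension $k$. The point \emph{antipodal} to $p$ is $-p=(L,-x)$. The conditions $|x|=1$ and $|x|\le 1$ define the bundles of spheres $S(\gamma_n^k)$ and of balls $B(\gamma_n^k)$.

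\begin{thm*}[The Borsuk-Ulam theorem for flats, {\cite[Theorem~12]{kar2009}}]
The Tucker-Bacon theorem remains true with $S(\gamma_n^k)$ in place of $S^{n-1}$. Furthermore, if $n+1$ closed sets cover $B(\gamma_n^k)$ and none of them contains an antipodal pair of $S(\gamma_n^k)$, then they have a common point.
\end{thm*}

The proof in~\cite{kar2009} finds the cohomological index of $S(\gamma_n^k)$ from the cohomology of the flag manifold. It then compares the Thom sequences of two auxiliary segment bundles, and reaches coverings through partitions of unity, a homotopy and a passage to the limit. Later work offers another way to the first claim. One can combine the Borsuk-Ulam theorem for Stiefel manifolds~\cite{ccfh2019}, which has a homotopy proof in~\cite{ms2021}, with Bacon's theorem~\cite{bac1966} that the two classical statements above are equivalent for any normal space with a free involution. This way passes through frames and general position for maps equivariant under a power of $Z_2$.

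The proof below has one involution and one equation, $Ax=sf(L,x)$, whose solutions form a curve for almost every matrix $A$. Each of the two claims then follows from an explicit formula, with no limits. We do not use an index, a degree, a triangulation, or even the classical Borsuk-Ulam theorem. The whole argument is in Section~\ref{flats}, and the textbook facts it needs are listed in Section~\ref{topology}.

Several of the ingredients are known. Subspaces with $k-1$ prescribed directions were used for measure partitions by Schnider~\cite{sch2019}. Our Lemma~\ref{zero} is in substance a theorem of Axelrod-Freed and Sober\'on~\cite{afs2021}, who derive it from~\cite{ccfh2019}. It also follows from Musin's criterion~\cite{mus2012}, which rests on equivariant simplicial approximation. Following a curve of zeros is the method applied to the sphere in~\cite{ay1978,mw1979,bar1980}, and making the curve regular by a random choice of the starting map goes back to~\cite{ay1978,cmy1978}. Doubling a space along its boundary is a standard device, see~\cite{mv2015}. What this note adds is the short route. The curve argument is run directly on an $(n-1)$-dimensional submanifold of $S(\gamma_n^k)$. The double of the corresponding ball bundle is a manifold of the same kind, so one lemma gives both claims.

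The results are stated in Section~\ref{statements}. The geometric theorems on $\gamma_n^k$ are proved in Section~\ref{proofs} and applied to transversals in Section~\ref{transversals}. The results of~\cite{kar2009} on general $Z_2$-spaces, measures and Helly-type problems are not treated here.

\section{Theorems on the canonical bundle}
\label{statements}

Fix any linear subspace $K\subset\mathbb R^n$ of dimension $k-1$ and put
$$
G_K=\{L\in G_n^k : L\supset K\}.
$$
Let $S_K$ and $B_K$ be the parts of $S(\gamma_n^k)$ and $B(\gamma_n^k)$ that lie over $G_K$. Here is the main theorem.

\begin{thm}
\label{cover}
Let $U_1,\ldots,U_{n+1}$ be closed subsets of $B_K$, none of which contains an antipodal pair of $S_K$.

1) If they cover $S_K$, then for every partition of $[n+1]$ into non-empty sets $I$ and $J$ there is $p\in S_K$ with $p\in\bigcap_{i\in I}U_i$ and $-p\in\bigcap_{j\in J}U_j$.

2) If they cover $B_K$, then they have a common point.
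\end{thm}

The Borsuk-Ulam theorem for flats follows by intersecting the given sets with $B_K$.

The next four statements are Theorems~1, 3, 4 and~5 of~\cite{kar2009}, the last three with the extra conclusion $L\in G_K$. They need some definitions.

\begin{defn}
A \emph{field of compact sets} $V$ in $\gamma_n^k$ assigns to each $L\in G_n^k$ a non-empty compact set $V(L)\subset L$, continuously in the Hausdorff metric.
\end{defn}

\begin{defn}
Two families of segments on a line are \emph{equalized} if the following holds for one of the orientations of the line. The first family has a common right end $a$, the second has a common left end $b$, and either $a<b$ or all segments of both families contain $[b,a]$.
\end{defn}

\begin{thm}
\label{segments}
For fields of (possibly degenerate) segments $V_1,\ldots,V_{n+1}$ in $\gamma_n^1$ at least one of the following is true.

1) There are $L$ and $i$ such that $V_i(L)\subseteq V_j(L)$ for all $j$.

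2) For every partition of $[n+1]$ into non-empty sets $I$ and $J$ there is $L$ for which the families $\{V_i(L)\}_{i\in I}$ and $\{V_j(L)\}_{j\in J}$ are equalized.
\end{thm}

\begin{defn}
A finite family of compact sets in a linear space is \emph{non-antipodal} if no member meets two support hyperplanes of the union that have opposite outer normals.
\end{defn}

The two hyperplanes are allowed to coincide. This is needed in the next theorem, as three collinear points in the plane show.

Let the fibers of $\gamma_n^k$ carry norms $\|\cdot\|$ with smooth unit balls, varying continuously with the fiber. We keep $|\cdot|$ for the Euclidean norm.

\begin{thm}
\label{equidist}
Let $V_1,\ldots,V_{n+1}$ be fields of compact sets in $\gamma_n^k$ that form a non-antipodal family in every fiber. Then there are $L\in G_K$ and $z\in L$ such that $z$ is at the same $\|\cdot\|$-distance from all the sets $V_i(L)$.
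\end{thm}

\begin{thm}
\label{convex}
If, in addition, $\bigcup_i V_i(L)$ is convex for every $L$, then $\bigcap_i V_i(L)\neq\emptyset$ for some $L\in G_K$.
\end{thm}

\begin{thm}
\label{polytopes}
Let $s_1,\ldots,s_m$ be continuous sections of $\gamma_n^k$ such that the polytope $P(L)=\conv\{s_1(L),\ldots,s_m(L)\}$ is always $k$-dimensional. Then for some $L\in G_K$ there are two distinct parallel support hyperplanes of $P(L)$ in $L$ whose union contains $s_i(L)$ for at least $n+1$ indices $i$.
\end{thm}

\section{Some facts from differential topology}
\label{topology}

Besides uniform approximation of continuous maps by smooth ones, we use two facts from~\cite[Chapter~2, \S\S1--3]{gp1974}. Neither involves a group action.

\begin{thm*}[The parametric Sard theorem]
Let $X$ be a smooth manifold with boundary, and let $\Phi:X\times\mathbb R^N\to\mathbb R^d$ be a smooth map whose derivative in the second argument is everywhere surjective. Then for almost every $A\in\mathbb R^N$ the zero set $Z$ of $\Phi(\cdot,A)$ is a smooth manifold of dimension $\dim X-d$, with $\partial Z=Z\cap\partial X$.
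\end{thm*}

\begin{thm*}[The classification of curves]
A compact smooth one-dimensional manifold with boundary is a finite disjoint union of circles and closed arcs.
\end{thm*}

\section{Odd maps and coverings of the space of flats}
\label{flats}

A subspace $L\in G_K$ is determined by the line $L\cap K^\perp$, so $G_K=\mathbb RP^{n-k}$. The space $S_K$ is a bundle over it with fiber $S^{k-1}$. Hence $S_K$ is a closed smooth manifold of dimension $n-1$. We call a map $f$ on it \emph{odd} if $f(-p)=-f(p)$.

\begin{lem}
\label{zero}
Every continuous odd map $f:S_K\to\mathbb R^{n-1}$ has a zero.
\end{lem}

\begin{proof}
Suppose $f$ has no zero. Take a smooth $g$ with $|g-f|<\min|f|$ and replace $f$ by $\frac12(g(p)-g(-p))$. Now $f$ is smooth, odd, and still has no zero. For an $(n-1)\times n$ matrix $A$ put
$$
Z=\{(L,x,s)\in S_K\times[0,\infty) : Ax=sf(L,x)\}.
$$
This set is compact, because $s\le\max_{|x|=1}|Ax|/\min|f|$ on it. Since $x\ne0$, the linear map $A\mapsto Ax$ is surjective. So for almost every $A$ the set $Z$ is a one-dimensional manifold with boundary $Z\cap\{s=0\}$. Also, for almost every $A$ the kernel of $A$ is spanned by a unit vector $e\notin K$. Fix $A$ with both properties.

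At $s=0$ the equation gives $x=\pm e$, and this forces $L=K+\mathbb Re$. Thus $Z$ has exactly two boundary points, and exactly one of its components is an arc. The involution $(L,x,s)\mapsto(L,-x,s)$ preserves $Z$, so it maps this arc to itself. A continuous map of an arc to itself has a fixed point, whereas $x\ne-x$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
Let $d_i(p)$ be the distance from $p$ to $U_i$ in some metric on $B_K$, with $d_i=1$ if $U_i$ is empty.

1) On $S_K$ consider the Urysohn functions
$$
h_i(p)=\frac{d_i(-p)-d_i(p)}{d_i(-p)+d_i(p)}.
$$
The denominators are positive, since $U_i$ has no antipodal pair in $S_K$. The function $h_i$ is odd. It equals $1$ exactly when $p\in U_i$, and $-1$ exactly when $-p\in U_i$.

Require that the $h_i$ with $i\in I$ be equal to each other, and that the $h_j$ with $j\in J$ be equal to each other. These are $(|I|-1)+(|J|-1)=n-1$ odd equations, so Lemma~\ref{zero} gives a solution $p$. Both $p$ and $-p$ are covered, hence one of the two common values is $1$ and the other is $-1$. Therefore $p$ or $-p$ is the required point.

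2) Suppose there is no common point. Then the functions $\varphi_i=d_i/\sum_j d_j$ are defined on $B_K$, their sum is $1$, and $\varphi_i$ vanishes exactly on $U_i$. The $(k+1)$-subspaces of $\mathbb R^n\oplus\mathbb R$ containing $K\oplus\mathbb R$ are the spaces $L\oplus\mathbb R$ with $L\in G_K$. So
$$
S_{K\oplus\mathbb R}=\{(p,t) : p=(L,x)\in B_K,\ |x|^2+t^2=1\},
$$
with the involution $(p,t)\mapsto(-p,-t)$. The $n+1$ functions
$$
g_i(p,t)=(1+t)\varphi_i(p)-(1-t)\varphi_i(-p)
$$
are odd. By Lemma~\ref{zero} in $\mathbb R^{n+1}$, applied to the $n$ differences $g_i-g_{n+1}$, they take a common value $c$ at some point $(p,t)$. An index with $p\in U_i$ shows that $c\le0$, and an index with $-p\in U_j$ shows that $c\ge0$. Hence $c=0$ and $2t=\sum_i g_i(p,t)=0$. It follows that $p\in S_K$ and $\varphi_i(p)=\varphi_i(-p)$ for all $i$. So a set $U_i$ that contains $p$ also contains $-p$, which is a contradiction.
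\end{proof}

Although we do not need it, the same manifold shows that $S(\gamma_n^k)$ has cohomological index $n-1$, which is~\cite[Theorem~11]{kar2009}. The class $w$ defining the index is the pull-back of the generator of $H^1(\mathbb RP^{n-1},Z_2)$ under $(L,\pm x)\mapsto\mathbb Rx$, so $w^n=0$. On $S_K/Z_2$ this map is a diffeomorphism over the set of lines not in $K$. It therefore has degree $1$ modulo $2$, and $w^{n-1}\neq0$.

\section{Proofs of the geometric theorems}
\label{proofs}

\begin{proof}[Proof of Theorem~\ref{segments}]
Here $K=0$ and $S_K=S^{n-1}$, so Lemma~\ref{zero} is just the classical Borsuk-Ulam theorem. For a unit vector $u$ put $r_i(u)=\max\{\langle u,y\rangle : y\in V_i(\mathbb Ru)\}$. On the line oriented by $u$ the $i$-th segment is $[-r_i(-u),r_i(u)]$. The closed sets
$$
U_i=\{u : r_i(u)=\min_j r_j(u)\}
$$
cover the sphere. If some $U_i$ contains both $u$ and $-u$, then the $i$-th segment on $\mathbb Ru$ lies in all the others.

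Otherwise Theorem~\ref{cover} gives a direction in which the segments indexed by $I$ share the least right end $a$, and those indexed by $J$ share the greatest left end $b$. If $b\le a$, then all the segments contain $[b,a]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equidist}]
For non-zero $x\in L$ let $\nu(L,x)\in L$ be the gradient of the norm of $L$ at $x$. By smoothness, it is the only vector $\nu\in L$ such that $\langle\nu,x\rangle=\|x\|$ and $\langle\nu,y\rangle\le\|y\|$ for all $y\in L$. These conditions bound $\nu$ uniformly and are preserved under limits, so $\nu$ is continuous in $(L,x)$. It is also odd and non-zero.

We extend the distances to infinity in the usual manner of Busemann functions. For $(L,x)\in B_K$ and $y\in L$ write $\tau=1-|x|$ and put
$$
\beta(L,x,y)=
\begin{cases}
(\|x\|-\|x-\tau y\|)/\tau, & \tau>0,\\
\langle\nu(L,x),y\rangle, & \tau=0.
\end{cases}
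$$
Near a point with $\tau=0$ both lines equal $\int_0^1\langle\nu(L,x-\theta\tau y),y\rangle\,d\theta$, so $\beta$ is continuous. Hence the functions $\psi_i(L,x)=\max_{y\in V_i(L)}\beta(L,x,y)$ are continuous, and the closed sets
$$
U_i=\{p\in B_K : \psi_i(p)=\max_j\psi_j(p)\}
$$
cover $B_K$.

Suppose $|x|=1$ and both $(L,x)$ and $(L,-x)$ lie in $U_i$. Then the maximum and the minimum of $\langle\nu(L,x),\cdot\rangle$ over $\bigcup_j V_j(L)$ are both attained in $V_i(L)$, contrary to non-antipodality. So Theorem~\ref{cover} gives a point $p=(L,x)$ common to all the $U_i$. It is not in $S_K$, because $-p$ also belongs to some $U_i$. Thus $\tau>0$, and for $z=x/\tau$ the numbers
$$
\psi_i(p)=\|z\|-\dist(z,V_i(L))
$$
are all equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}]
Take $L$ and $z$ from Theorem~\ref{equidist} for the Euclidean norm. Every $V_i(L)$ contains a point of the union $\bigcup_j V_j(L)$ nearest to $z$. The union is convex, so there is only one such point.
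\end{proof}

The last proof uses the moment curve, in the same role as in the proof of Ky Fan's theorem in~\cite{fw2025}.

\begin{proof}[Proof of Theorem~\ref{polytopes}]
For $p=(L,x)\in S_K$ put $d_i(p)=\max_j\langle s_j(L)-s_i(L),x\rangle$, so that $\min_i d_i=0$. The sum $d_i(p)+d_i(-p)$ is the width of $P(L)$ in the direction $x$. By compactness it exceeds $2\varepsilon$ everywhere when $\varepsilon>0$ is small. Put
$$
\varphi_i=\frac{\max(\varepsilon-d_i,0)}{\sum_j\max(\varepsilon-d_j,0)},\qquad g_i(p)=\varphi_i(p)-\varphi_i(-p).
$$
The numbers $g_i(p)$ have sum zero. They are not all zero, since $\varphi_i(p)$ and $\varphi_i(-p)$ are never both positive. By Lemma~\ref{zero} there is $p$ with
$$
\sum_{i=1}^m g_i(p)\,(1,i,i^2,\ldots,i^{n-1})=0,
$$
the first coordinate being zero automatically. Any $n$ or fewer of these Vandermonde vectors are linearly independent. So $g_i(p)\ne0$ for at least $n+1$ indices, and for each of them $\min(d_i(p),d_i(-p))<\varepsilon$.

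Let $\varepsilon\to0$ along a sequence for which this set of indices is constant and $p$ converges to some $(L,x)$. For these indices, $s_i(L)$ lies on one of the two support hyperplanes of $P(L)$ orthogonal to $x$.
\end{proof}

\section{Equidistant flats and common transversals}
\label{transversals}

The freedom in the choice of $K$ sharpens the Euclidean case of~\cite[Corollary~16]{kar2009}.

\begin{cor}
Let $C_1,\ldots,C_{n+1}$ be a non-antipodal family of non-empty compact sets in $\mathbb R^n$, and let $E$ be a linear subspace of dimension $l+1$, where $0\le l<n$. Then some $l$-flat parallel to $E$ is equidistant from all the $C_i$. If all orthogonal projections of $\bigcup_i C_i$ to $(n-l)$-subspaces are convex, then some $l$-flat parallel to $E$ meets all the $C_i$.
\end{cor}

\begin{proof}
Take $k=n-l$ and $K=E^\perp$, and let $V_i(L)$ be the orthogonal projection of $C_i$ to $L$. Support hyperplanes of the projected union lift to support hyperplanes of $\bigcup_i C_i$, so the projections form a non-antipodal family. For $L\in G_K$ and $z\in L$ the flat $z+L^\perp$ is parallel to $E$, and its distance from $C_i$ is $\dist(z,V_i(L))$. It remains to apply Theorems~\ref{equidist} and~\ref{convex}.
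\end{proof}

\end{document}
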